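\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal O}
\def\G{\mathcal G}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\m{\mathfrak m}
\def\lct{\mathrm{lct}}
\def\vol{\mathrm{vol}}

\begin{document}

\title{Explicit classification of Fano fibrations with large weighted volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in all dimensions and allowing log terminal singularities, the germs of Fano fibrations with non-trivial fiber whose weighted volume exceeds that of a $\P^2$-bundle. This answers a question of Sun and Zhang: the second largest weighted volume of a birational germ is attained by the blow-up of a smooth codimension two subvariety up to dimension six, and by the ordinary double point from dimension seven on. The proof uses the volume density argument of Spotti and Sun, an estimate for the singularities along subvarieties of the fiber, and the recently proved ODP volume gap.
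\end{abstract}

\section{Introduction}

Singularities of the Ricci flow are modeled on shrinking solitons, and these models are naturally ordered by their \emph{Gaussian density}. Flat space has density one, and it is separated from all the other models by a gap \cite{Yo}. In real dimension four the densities of many examples were computed by Cao, Hamilton and Ilmanen \cite{CHI}. In higher dimensions the models can be singular, and it is much harder to see which ones come first.

In the K\"ahler case Sun and Zhang \cite{SZ} have turned this into a problem of algebraic geometry. A \emph{Fano fibration germ} is a projective morphism $\pi:X\to Y$ of normal varieties, together with a point $o\in Y$, such that $\pi_*\O_X=\O_Y$, $X$ is klt and $-K_X$ is relatively ample. We write $n=\dim X\geq 2$ and $F=\pi^{-1}(o)$. To such a germ they attach a \emph{weighted volume} $\W(\pi)$, defined by minimizing a functional over valuations. It interpolates between the normalized volume of a singularity \cite{Li} and the invariant of Han and Li for Fano varieties \cite{HL}. It is convenient to put
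$$\Theta(\pi)=e^{-n}\,\W(\pi)\in[0,1].$$
In the picture proposed in \cite{SZ}, this is the Gaussian density of a K\"ahler-Ricci flow which contracts $F$. The value $1$ is taken by the identity map of a smooth germ, and they ask the following.

\begin{prob}[{\cite[Question 6.6]{SZ}}]\label{Q}
What is the second largest weighted volume of a birational Fano fibration germ in dimension $n$?
\end{prob}

When $\pi$ is an isomorphism this is the ordinary double point (ODP) volume gap conjecture of Spotti and Sun \cite{SS}. It was proved in dimension three by Liu and Xu \cite{LX}, and in all dimensions in the recent preprint \cite{OAI}. What remains is to understand true contractions. These include all flipping and divisorial contractions of the minimal model program, for which no classification is available.

The first examples to look at have smooth base, with local coordinates $u_i$:
\begin{enumerate}
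\item[(a)] a $\P^1$-bundle, with $\Theta=2/e\approx 0.736$;
\item[(b)] the blow-up of $\{u_1=u_2=0\}$, with $\Theta=\Theta_{FIK}:=\frac{1+\sqrt2}{2}e^{\sqrt2-2}\approx0.672$;
\item[(c)] the conic bundle $x_1x_2=u_1x_0^2$, with $\Theta=\Theta_{BCCD}\approx 0.562$.
\end{enumerate}
For $n=2$ these underlie the cylinder and the solitons of \cite{FIK} and \cite{BCCD}. A $\P^k$-bundle over a smooth base has density
$$\Theta_k:=\frac{(k+1)^k}{k!\,e^k},\qquad\mbox{so that}\quad \Theta_2=\frac{9}{2e^2}\approx 0.609 .$$
Our main theorem says that nothing else occurs above $\Theta_2$.

\begin{thm}\label{MT1}
Let $\pi$ be a Fano fibration germ which is not an isomorphism. If $\Theta(\pi)>9/(2e^2)$, then $X$ and $Y$ are smooth over a neighborhood of $o$, and $\pi$ is a $\P^1$-bundle or the blow-up of a smooth subvariety of codimension two.
\end{thm}

Notice that the ODP has density $2(1-\frac1n)^n$, which is bigger than $\Theta_2$ for $n\geq4$. So the smoothness of $X$ cannot be seen by looking at one point at a time. Theorem \ref{MT1} leads to the answer to Question \ref{Q}.

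\begin{thm}\label{MT2}
Let $\pi$ be a birational Fano fibration germ of dimension $n$, other than the identity of a smooth germ.
\begin{enumerate}
\item If $n\leq 6$, then $\W(\pi)\leq \frac{1+\sqrt2}{2}\,e^{\,n-2+\sqrt2}$. Equality holds exactly for the blow-up of a smooth germ along a smooth subvariety of codimension two.
\item If $n\geq7$, then $\W(\pi)\leq 2(1-\frac1n)^ne^n$. Equality holds exactly for the identity map of an ODP.
\end{enumerate}
\end{thm}

The strategy is the one introduced by Spotti and Sun \cite{SS} for limits of K\"ahler-Einstein Fano manifolds. A global volume bounds from below the volume density at every point. A density bigger than $1/2$ kills the local fundamental group, so that $K_X$ is Cartier, and this brings a classification within reach. In their setting the first step is the inequality of Fujita and Liu \cite{Fu,Liu}, and the classification comes from the large Fano index. We have no assumption on the index, and we replace it by an estimate along a subvariety $Z\subset F$ of dimension $k$:
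\begin{equation}\label{intro}
\Theta(\pi)\leq \Theta_k\cdot\theta_Z .
\end{equation}
Here $\theta_Z$ is the volume density of $X$ in the directions transverse to $Z$ (Theorem \ref{main}). This estimate forces $F$ to be a curve, along which $X$ is generically smooth. Its proof uses the convexity along geodesics of filtrations found in \cite{XZ,BLXZ}, and differentiation at a very general point as in \cite{EKL}. We do not need any stability assumption, nor the existence of a minimizing valuation.

When the fiber is a curve the method goes further down, to a constant which is optimal if it is to be independent of $n$ (Remark \ref{sharp}).

\begin{thm}\label{MT3}
If $\dim F=1$ and $\Theta(\pi)\geq 4/e^2\approx0.541$, then, \'etale locally on $Y$, $\pi$ is one of the germs (a), (b), (c).
\end{thm}

Contractions with one dimensional fibers were described by Ando \cite{An} for smooth varieties, and by Cutkosky \cite{Cu} for terminal Gorenstein threefolds. The geometric arguments of Section \ref{curves} are adaptations of their methods. For K-semistable Fano manifolds the analogue of Question \ref{Q} was solved by Li and Miao \cite{LM}, using rational curves.

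We stress that the three theorems use the ODP gap of \cite{OAI} as an input. It enters in Corollary \ref{gensm} and in the case of isomorphisms in Theorem \ref{MT2}. It is not needed for (\ref{intro}), nor when $X$ is assumed to be smooth. Two dimensional fibers with $\Theta(\pi)\leq\Theta_2$ are not classified here, and we discuss them in Section \ref{further}.

\section{Weighted volumes, volume densities and filtrations}\label{prelim}

Here we fix the definitions and gather the tools we need. We work over $\C$, we take $Y$ to be affine, and we shrink it around $o$ without further notice. Let $\m_o$ be the ideal of $o$. For $m$ divisible by the Cartier index put $R_m=H^0(X,-mK_X)$.

Let $v$ be a real valuation of $\C(X)$ whose center is contained in $F$ and whose log discrepancy $A(v)$ is finite. The subspaces $\G_v^\lambda R_m=\{\sigma\,|\,v(\sigma)\geq\lambda\}$ have finite codimension. For any such decreasing filtration $\G$ we set
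$$N_m(\G)=\int_0^\infty e^{-t}\dim \left(R_m/\G^{tm}R_m\right)dt .$$
This is the sum of $e^{-\lambda/m}$ over the jumping numbers $\lambda$, counted with multiplicity. Then
$$\W(v)=e^{A(v)}\lim_{m\to\infty}m^{-n}N_m(\G_v),\qquad \W(\pi)=\inf_v\W(v).$$
This is the definition of \cite[Section 4]{SZ}, after an integration by parts (see also \cite[Section 1]{Od}). The limit exists by \cite[Proposition 4.1]{SZ} and dominated convergence, since $\dim R_m/\m_o^jR_m=O((m+j)^n)$. If $Y$ is a point we allow $v$ to be trivial, which does not change the infimum. Observe that if some sections $\sigma_i$ span $R_m/\m_o^jR_m$ for every $j$, then
\begin{equation}\label{span}
N_m(\G_v)\leq\sum_i e^{-v(\sigma_i)/m}.
\end{equation}

The \emph{volume density} of a $d$-dimensional klt germ $(V,x)$ is
$$\theta(V,x)=d^{-d}\inf_v A(v)^d\,\vol(v),$$
where $v$ runs over the valuations centered at $x$. Divisorial valuations give the same infimum \cite{Li,Liu}. We shall use the following facts.
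\begin{itemize}
\item $\theta(V,x)\leq1$, with equality at smooth points \cite{LX}.
\item The local fundamental group of the smooth locus of $V$ at $x$ has order at most $1/\theta(V,x)$ \cite[Corollary 1.4]{XZ}.
\item If $x$ is singular, then $\theta(V,x)\leq2(1-\frac1d)^d$, with equality exactly for the ODP \cite{OAI}. In particular $\theta(V,x)<2/e$.
\end{itemize}

\begin{lem}\label{point}
We have $\Theta(\pi)\leq\theta(X,x)$ for every closed point $x\in F$, with equality if $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
If $v$ is centered at $x$, then $R_m/\G_v^\lambda R_m$ injects into $\O_{X,x}/\{v\geq\lambda\}$, and this is a bijection when $\pi$ is an isomorphism. So $\W(cv)\leq e^{cA(v)}c^{-n}\vol(v)$ for all $c>0$, with equality in that case. The right hand side is smallest for $c=n/A(v)$.
\end{proof}

As in \cite{SS}, this has the following consequence.

\begin{cor}\label{cartier}
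Suppose $\Theta(\pi)>1/2$. Then every finite normal cover of an analytic neighborhood of $F$ which is \'etale in codimension one is \'etale along $F$. Moreover $K_X$ is Cartier near $F$.
\end{cor}

\begin{proof}
The local fundamental groups at the points of $F$ are trivial. For the second statement, apply this to the local index one covers.
\end{proof}

\emph{From now on we assume that $L:=-K_X$ is Cartier.} Let $R=\bigoplus_{m\geq0}R_m$ and $C=\mathrm{Spec}\,R$, and let $\tilde o\in C$ be the point defined by $\m_o+R_{>0}$. The total space of $L^{-1}$ is klt and has trivial canonical bundle, and it maps properly and birationally onto $C$. So $C$ is klt, and log discrepancies over $C$ can be computed on this total space, which is locally $X\times\mathbb A^1$.

Let $w$ be a valuation centered at $\tilde o$. Its restriction $v$ to $\C(X)$ is centered in $F$. If $\tau$ is the value of $w$ on the coordinate of $\mathbb A^1$, then
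\begin{equation}\label{restr}
w(\sigma)=v(\sigma)+m\tau\quad(\sigma\in R_m),\qquad A_C(w)\geq A(v)+\tau .
\end{equation}
The inequality is seen by retracting $w$ to the log smooth models $X'\times\mathbb A^1$. Conversely, a valuation $v$ centered in $F$ extends to $\hat v(\sum\sigma_m)=\min_m(v(\sigma_m)+m)$, and $A_C(\hat v)=A(v)+1$.

By a \emph{filtration} we mean a decreasing multiplicative family of $\O(Y)$-submodules $\G^\lambda R_m$, equal to $R_m$ for $\lambda\leq0$, such that the ideals
$$\mathfrak c_p(\G)=\bigoplus_m\G^{p-m}R_m,\qquad p\geq1,$$
are primary to $\tilde o$. We put $\mu(\G)=\lct(\mathfrak c_\bullet(\G))-1$. The first two parts of the next lemma are a variant of \cite[Proposition 1.7]{Od}. The third is the argument of \cite{BLXZ}, in a relative setting.

\begin{lem}\label{filt}
Let $v,u$ be valuations centered in $F$ with finite log discrepancy.
\begin{enumerate}
\item $\mu(\G_v)\leq A(v)$.
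\item For every filtration, $\W(\pi)\leq e^{\mu(\G)}\liminf m^{-n}N_m(\G)$.
\item For $0<s<1$, let $\G_s^\lambda R_m$ be the span of the sections $\sigma$ with $(1-s)v(\sigma)+su(\sigma)\geq\lambda$. Then $\mu(\G_s)\leq(1-s)A(v)+sA(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part holds because the $\mathfrak c_p(\G_v)$ are the valuation ideals of $\hat v$.

For the second, recall that $\lct(\mathfrak c_\bullet)=\inf_wA_C(w)/w(\mathfrak c_\bullet)$ \cite{JM,Bl}. Given $\epsilon>0$, choose $w$ with $w(\mathfrak c_\bullet)=1$ and $A_C(w)\leq\mu(\G)+1+\epsilon$. It is centered at $\tilde o$. Let $v'$ and $\tau$ be associated to it as in (\ref{restr}). If $\sigma\in\G^\lambda R_m$, then $\sigma^j\in\mathfrak c_{\lfloor j(\lambda+m)\rfloor}$ for all $j$, and hence
\begin{equation}\label{dom}
v'(\sigma)\geq\lambda+m(1-\tau).
\end{equation}
Therefore $N_m(\G_{v'})\leq e^{\tau-1}N_m(\G)$. Since $A(v')+\tau-1\leq\mu(\G)+\epsilon$, the claim follows.

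For the third we use \cite[Theorem 3.11]{XZ}. It states that if $\mathfrak a_\bullet,\mathfrak b_\bullet$ are graded sequences of ideals primary to a klt point, and $\mathfrak d_p=\sum_{i=0}^p\mathfrak a_i\cap\mathfrak b_{p-i}$, then $\lct(\mathfrak d_\bullet)\leq\lct(\mathfrak a_\bullet)+\lct(\mathfrak b_\bullet)$. Take the valuation ideals of $(1-s)\hat v$ and of $s\hat u$. Then $\mathfrak c_{p+1}(\G_s)\subset\mathfrak d_p$, so
$$\lct(\mathfrak c_\bullet(\G_s))\leq(1-s)(A(v)+1)+s(A(u)+1).\qedhere$$
\end{proof}

By the first two parts, $\W(\pi)$ is the infimum of $e^{\mu(\G)}\liminf m^{-n}N_m(\G)$ over all filtrations. These quantities depend only on the graded completion of $R$ at $\tilde o$. Thus $\Theta(\pi)$ \emph{does not change if $Y$ is replaced by an \'etale neighborhood of $o$}. We can now compute the examples.

\begin{lem}\label{models}
For a toric germ, $\W(\pi)$ is the infimum of $\W$ over toric valuations. For the projection $\P^1\times Y\to Y$ we have $\Theta(\pi)=\frac2e\,\theta(Y,o)$.
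\end{lem}

\begin{proof}
In both cases a torus acts, which in the second case is $\C^*$ acting on $\P^1$. Given $v$, take the limit of $\G_v$ successively along a basis of one parameter subgroups. Each $\G_v^\lambda R_m$ contains an invariant submodule of finite codimension, so the limits exist, and we get an invariant filtration $\G$ with the same $N_m$. By semicontinuity of log canonical thresholds, $\mu(\G)\leq A(v)$.

In the proof of Lemma \ref{filt}(2) we can now replace $v'$ by the invariant valuation which agrees with it on eigenfunctions. The inequality (\ref{dom}) is preserved, because $\G$ is spanned by eigensections. The log discrepancy does not increase: in the toric case because the toric boundary is log canonical, and in the product case by the inequality in (\ref{restr}). So invariant valuations suffice.

An invariant valuation on $\P^1\times Y$ is given by a weight $c\in\R$ and a valuation $v''$ centered at $o$. Its weighted volume is $\frac{2\sinh c}{c}\,e^{A_Y(v'')}\vol(v'')$, and we conclude as in Lemma \ref{point}.
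\end{proof}

In the toric case $R_m$ is spanned by the lattice points of $mP$ for a polyhedron $P$. We place $P$ so that the invariant section of $-K_X$ is the point $(1,\dots,1)$. The valuation with weights $w$ then has
$$\W(w)=e^{w_1+\dots+w_n}\int_Pe^{-w\cdot y}dy .$$
This is a convex function of $w$, so in minimizing it we may impose the symmetries of $P$. A factor $\R_{\geq0}$ of $P$ contributes $\min e^w/w=e$. For a $\P^k$-bundle we find $\Theta_k$. For the germs (b) and (c), $P$ is cut out of the positive orthant by $y_1+y_2\geq1$ and by $|y_1-y_2|\leq1$ respectively. This gives
$$\Theta_{FIK}=\min_{a>0}e^{a-2}\,\frac{1+a}{a^2},\qquad\Theta_{BCCD}=\min_{b>0}e^{2b-2}\,\frac{1-e^{-b}}{b^2}.$$
The first minimum is attained at $a=\sqrt2$. Taking $b=2/3$ in the second one, and using $x(1-x)\leq1/4$, we see that
\begin{equation}\label{bccd}
\Theta_{BCCD}\leq9/16<\Theta_2 .
\end{equation}

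\section{Fiber dimension bound and volume density}\label{bound}

Let $Z\subset F$ be an irreducible subvariety of dimension $k\geq1$, and let $d=n-k$. Choose an open set $U\subset X$ meeting $Z$, and a morphism $U\to\mathbb A^k$ which is \'etale on $B:=Z\cap U$. Then $X^\circ=U\times_{\mathbb A^k}B$ is \'etale over $X$, and $X^\circ\to B$ has a tautological section.

The geometric generic fiber of $X^\circ\to B$, pointed by this section, is a $d$-dimensional klt germ over a field isomorphic to $\C$. We denote its volume density by $\theta_Z$, and we set $\theta_Z=1$ if $d=0$. This germ is singular if and only if $Z$ is contained in the singular locus of $X$.

\begin{thm}\label{main}
If $K_X$ is Cartier, then $\Theta(\pi)\leq\Theta_k\cdot\theta_Z$.
\end{thm}

The idea is to move an almost minimizing valuation slightly towards a valuation centered at a very general point of $Z$. At such a point the vanishing orders along $Z$ have no gaps, and this produces the constant $\Theta_k$. We start with two lemmas. For $z\in\R^k_{\geq0}$ write $|z|=\sum z_i$, and for $0<s<1$ define
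$$\varphi_s(\rho)=\int_0^1e^{-s\rho t}\,kt^{k-1}dt,\qquad C_s=\sup_{\rho>0}\frac{\rho^k}{k!}\,\varphi_s(\rho)^{1/s}.$$

\begin{lem}\label{holder}
Let $D\subset\R^k_{\geq0}$ be measurable and star-shaped with respect to the origin. Let $q\geq0$ be an integrable function on $D$ which is non-decreasing along every ray from the origin. Then
$$\int_Dq^{1-s}e^{-s|z|}dz\leq C_s^{\,s}\left(\int_Dq\,dz\right)^{1-s}.$$
Moreover $C_s\to\Theta_k$ as $s\to0$.
\end{lem}

\begin{proof}
Write $dz=r^{k-1}dr\,d\omega$ with $r=|z|$, where $d\omega$ has total mass $1/(k-1)!$. Almost every ray on which $q$ is not identically zero meets $D$ in a bounded interval, say of length $\rho$. On it $q^{1-s}$ is non-decreasing and $e^{-sr}$ is decreasing. Chebyshev's inequality, followed by H\"older's, gives
\begin{align*}
\int_0^\rho q^{1-s}e^{-sr}r^{k-1}dr&\leq\varphi_s(\rho)\int_0^\rho q^{1-s}r^{k-1}dr\\
&\leq\varphi_s(\rho)\Big(\frac{\rho^k}{k}\Big)^s\Big(\int_0^\rho q\,r^{k-1}dr\Big)^{1-s}.
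\end{align*}
The factor in front is at most $((k-1)!\,C_s)^s$. Integrating in $\omega$ and using H\"older's inequality again, we obtain the estimate.

The number $\varphi_s(\rho)^{1/s}$ is the $L^s$ mean of $e^{-\rho t}$ for the probability measure $kt^{k-1}dt$. As $s$ decreases to $0$, it decreases to $e^{-k\rho/(k+1)}$. Also $\rho^k\varphi_{1/2}(\rho)^2=O(\rho^{-k})$ for large $\rho$. By Dini's theorem, $C_s$ tends to the maximum of $\rho^ke^{-k\rho/(k+1)}/k!$. This is attained at $\rho=k+1$, and it equals $\Theta_k$.
\end{proof}

Next consider a polydisc with coordinates $(y,z)\in\C^d\times\C^k$, and fix a well-ordering of $\N^d\times\N^k$ compatible with addition. For a non-zero holomorphic function $\sigma$, let $\nu_\zeta(\sigma)$ be the least $(a,b)$ such that $y^a(z-\zeta)^b$ appears in the Taylor expansion at $(0,\zeta)$. Let $e_i$ be the unit vector corresponding to $z_i$.

\begin{lem}\label{diff}
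Let $H$ be a vector space of holomorphic functions of at most countable dimension. The following holds for $\zeta$ outside a countable union of proper analytic subsets. If $\alpha=(a,b)\in\nu_\zeta(H\setminus0)$ and $b_i>0$, then $\alpha-e_i\in\nu_\zeta(H\setminus0)$.
\end{lem}

\begin{proof}
By exhaustion we may assume $\dim H<\infty$. Consider the functionals $\sigma\mapsto\partial^\beta\sigma(0,\zeta)$ on $H$. For each $\alpha$, the ranks of those with $\beta<\alpha$ and of those with $\beta\leq\alpha$ are constant outside a proper analytic subset. Away from all these subsets, a function with exponent $\alpha$ fits in a holomorphic family $\sigma_\zeta\in H$ with $\nu_\zeta(\sigma_\zeta)=\alpha$.

Put $\sigma'=\partial\sigma_\zeta/\partial\zeta_i\in H$. Differentiating the identity $\partial^\beta\sigma_\zeta(0,\zeta)=0$, we get
$$\partial^\beta\sigma'(0,\zeta)=-\partial^{\beta+e_i}\sigma_\zeta(0,\zeta)\qquad(\beta<\alpha).$$
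This vanishes for $\beta<\alpha-e_i$, and it does not vanish for $\beta=\alpha-e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\epsilon>0$, $s\in(0,1)$, and a valuation $v$ centered in $F$ with $A(v)<\infty$. We assume $d\geq1$. If $d=0$ the proof is the same, with no variables $y$.

We first construct the second valuation. Choose a divisor over the transverse germ whose normalized volume is at most $d^d(\theta_Z+\epsilon)$. After replacing $B$ by a variety \'etale over it, this divisor spreads out to a prime divisor $E$ on a resolution $\widetilde X\to X^\circ$. We may assume that $\widetilde X$ and $E$ are smooth over $B$, and that $E$ has irreducible fibers. Let $A$ be its log discrepancy and put $c=d/A$. For very general $\zeta\in B$, the fiber $E_\zeta$ is a divisor over the germ $X^\circ_\zeta$, and by generic flatness its valuation ideals have the generic colengths. So
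\begin{equation}\label{volE}
c^{-d}\,\vol(E_\zeta)\leq\theta_Z+\epsilon .
\end{equation}

Choose holomorphic coordinates $(y,z)$ on a polydisc in $\widetilde X$ such that $E=\{y_1=0\}$ and $z$ is a system of coordinates on $B$. A local trivialization of $L$ on $X$ turns the elements of $R_m$ into functions on the polydisc. Give $\alpha=(a,b)$ the weight $\|\alpha\|=ca_1+|b|$, and order exponents first by weight and then lexicographically. We fix $\zeta$ very general, so that (\ref{volE}) holds and Lemma \ref{diff} applies to all the countably many spaces $\G_v^\lambda R_m$. Write $\nu=\nu_\zeta$.

The function $u=\|\nu\|$ is the monomial valuation with weight $c$ along $E$ and weight one on each $z_i-\zeta_i$. As a valuation on $X$, it is centered at a closed point of $Z$, and
$$A(u)=cA+k=n .$$

Now fix $m$ and let $\Gamma=\nu(R_m\setminus0)$. For $\alpha\in\Gamma$ set
$$\lambda(\alpha)=\sup\{v(\sigma)\,|\,\nu(\sigma)=\alpha\}\in[0,\infty],\qquad q(\alpha)=e^{-\lambda(\alpha)/m}.$$
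The values of $v$ on $R_m$ are discrete, so a finite supremum is attained by a section $\sigma_\alpha$. When the supremum is infinite, $\sigma_\alpha$ will denote a section with exponent $\alpha$ on which $v$ is as large as needed. By Lemma \ref{diff}, whenever $\alpha=(a,b)\in\Gamma$ and $b_i>0$ we have
\begin{equation}\label{mono}
\alpha-e_i\in\Gamma,\qquad q(\alpha-e_i)\leq q(\alpha).
\end{equation}

We need three counting estimates. First, consider a non-trivial linear combination of sections $\sigma_\alpha$ with $\lambda(\alpha)<\lambda$. Its exponent is one of these $\alpha$, so it does not belong to $\G_v^\lambda R_m$. Hence
\begin{equation}\label{c1}
\sum_{\alpha\in\Gamma}q(\alpha)\leq N_m(\G_v).
\end{equation}

Secondly, let $\G_s$ be the filtration of Lemma \ref{filt}(3). Only finitely many $\alpha\in\Gamma$ have bounded weight, because $\G_u^\lambda R_m$ has finite codimension. So by eliminating leading terms we see that the $\sigma_\alpha$ span $R_m$ modulo $\G_u^{\lambda/s}R_m\subset\G_s^\lambda R_m$. Those with $(1-s)\lambda(\alpha)+s\|\alpha\|\geq\lambda$ lie in $\G_s^\lambda R_m$. Hence
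\begin{equation}\label{c2}
N_m(\G_s)\leq\sum_{\alpha\in\Gamma}q(\alpha)^{1-s}e^{-s\|\alpha\|/m}.
\end{equation}

Thirdly, let $\Lambda\subset\N^d$ be the projection of $\Gamma$. If $a\in\Lambda$, then $(a,0)\in\Gamma$ by (\ref{mono}). The restriction of $\sigma_{(a,0)}$ to $X_\zeta^\circ$ has leading term $y^a$, and it vanishes to order $a_1$ along $E_\zeta$. Thus the number of $a\in\Lambda$ with $a_1<j$ is at most the colength of the $j$-th valuation ideal of $E_\zeta$. By (\ref{volE}),
\begin{equation}\label{c3}
m^{-d}\sum_{a\in\Lambda}e^{-ca_1/m}\leq\theta_Z+\epsilon+o(1)\qquad(m\to\infty).
\end{equation}

For $a\in\Lambda$, let $D_a$ be the union of the cubes $\frac1m(b+[0,1)^k)$ with $(a,b)\in\Gamma$, and view $q(a,\cdot)$ as a step function on it. By (\ref{mono}) and (\ref{c1}), the hypotheses of Lemma \ref{holder} hold. On each cube $|z|\leq(|b|+k)/m$, so we get
$$m^{-k}\sum_bq(a,b)^{1-s}e^{-s|b|/m}\leq e^{sk/m}\,C_s^{\,s}\Big(m^{-k}\sum_bq(a,b)\Big)^{1-s}.$$
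Multiply by $m^{-d}e^{-sca_1/m}$ and sum over $a$. H\"older's inequality and (\ref{c1})--(\ref{c3}) give
$$m^{-n}N_m(\G_s)\leq e^{sk/m}\big(m^{-n}N_m(\G_v)\big)^{1-s}\big(C_s(\theta_Z+\epsilon+o(1))\big)^s .$$
By Lemma \ref{filt} we have $\mu(\G_s)\leq(1-s)A(v)+sn$, and therefore
$$\W(\pi)\leq\W(v)^{1-s}\big(e^nC_s(\theta_Z+\epsilon)\big)^s .$$
The second factor does not depend on $v$, so we may take the infimum over $v$. If $\W(\pi)=0$ there is nothing to prove, and otherwise we obtain $\Theta(\pi)\leq C_s(\theta_Z+\epsilon)$. It remains to let $s$ and $\epsilon$ tend to zero.
\end{proof}

Since $4/e^2>1/2$, we can combine this with Corollary \ref{cartier}, and we obtain the following result for arbitrary klt germs.

\begin{cor}\label{gensm}
Let $\pi$ be any Fano fibration germ with $\Theta(\pi)\geq4/e^2$. Then $K_X$ is Cartier, $\dim F\leq2$, and $F$ contains at most finitely many singular points of $X$. If $\Theta(\pi)>\Theta_2$, then $\dim F\leq1$.
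\end{cor}

\begin{proof}
We have $\Theta_3=32/(3e^3)<4/e^2$, and always $\theta_Z\leq1$. This gives the bounds on $\dim F$. If $X$ were singular along a curve $Z\subset F$, the ODP gap would give $\Theta(\pi)\leq\frac2e\,\theta_Z<4/e^2$.
\end{proof}

\section{Fano fibrations with one dimensional fiber}\label{curves}

In this section $\dim F=1$ and $\Theta(\pi)\geq4/e^2$. So $L=-K_X$ is Cartier, and $X$ is smooth at the general point of each component of $F$. We give $F$ the scheme structure defined by $\m_o\O_X$. We may assume that all fibers have dimension at most one. Then either $\pi$ is birational or $\dim Y=n-1$.

By Kawamata-Viehweg vanishing, $R^1\pi_*L^m=0$ for $m\geq0$, and also for $m=-1$ if $\pi$ is birational. Since $R^2\pi_*$ is zero on coherent sheaves, $R^1\pi_*$ also vanishes on every quotient of a direct sum of copies of such an $L^m$. Applying this to $\m_o\O_X\otimes L^m$ and to the structure sheaves of subschemes of $F$, we obtain:
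\begin{itemize}
\item $R_m\to H^0(F,L^m)$ is onto for $m\geq0$, and in particular $H^0(\O_F)=\C$;
\item $H^1(F,L^m)=0$ for all the above values of $m$;
\item every reduced irreducible component of $F$ is a copy of $\P^1$.
\end{itemize}

\subsection{Birational contractions}

Here $0\leq\chi(F,L^{-1})=1-L\cdot[F]$. So $L\cdot[F]=1$, and $F$ is irreducible and generically reduced. It has no embedded points because $H^0(\O_F)=\C$. Thus $F\cong\P^1$ as a scheme, and $L|_F=\O(1)$.

\begin{lem}\label{Ysmooth}
$Y$ is smooth at $o$.
\end{lem}

\begin{proof}
Since $X$ has rational singularities and $R\pi_*\O_X=\O_Y$, the variety $Y$ is Cohen-Macaulay. Let $T'\subset Y$ and $T\subset X$ be cut out by $n-2$ general linear combinations of generators of $\m_o$. The image of the exceptional locus has dimension at most $n-2$. So near $o$ we have $T\setminus F\cong T'\setminus\{o\}$, and this surface is normal by Bertini's theorem.

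At the generic point of $F$ the local ring of $X$ is regular, and its maximal ideal is generated by $\m_o$. Hence $T$ is smooth there. By Serre's criterion $T$ and $T'$ are normal. Moreover $T$ is Gorenstein, with $K_T\cdot F=-1$.

Let $h:\widetilde T\to T$ be the minimal resolution, and write $K_{\widetilde T}=h^*K_T-\Delta$ with $\Delta\geq0$. The strict transform $\widetilde F$ has negative self-intersection, so by adjunction
$$-1\leq K_{\widetilde T}\cdot\widetilde F=-1-\Delta\cdot\widetilde F .$$
Over each singular point, $\Delta$ is either zero or supported on the whole exceptional set. It follows that $\Delta=0$ over $F$. So $-K_{\widetilde T}$ is nef over $T'$, and it is not numerically trivial. By the negativity lemma, all the curves of $\widetilde T$ over $o$ have positive numerical discrepancy with respect to $T'$. On the other hand, the exceptional curves of the minimal resolution of $T'$ have non-positive discrepancy. So there are none, and $T'$ is smooth. As $T'$ is cut out by a regular sequence, $Y$ is smooth at $o$.
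\end{proof}

\begin{prop}\label{bir}
$\pi$ is the blow-up of a smooth subvariety of codimension two.
\end{prop}

\begin{proof}
Write $K_X=\pi^*K_Y+E$, with $E$ effective and exceptional. Locally on $Y$ we have $L=\O_X(-E)$. Lift a basis of $H^0(F,L)$ to $f,g\in\pi_*\O_X(-E)\subset\O_Y$. These generate $L$, so their common zero set is $\pi(E)$. It contains $o$ and has codimension at least two, so $f,g$ is a regular sequence.

The map $(\pi,[f:g]):X\to Y\times\P^1$ is a closed embedding on $F$, hence over a neighborhood of $o$. Its image lies in $\{x_0g=x_1f\}$, which is the blow-up of $I=(f,g)$. So $X$ is this blow-up, and $R_m=I^m$.

As $X$ is smooth at the general point of $F$, the differentials $df$ and $dg$ do not both vanish at $o$. We may assume that $f=u_1$ is one of the local coordinates $u_1,\dots,u_n$. If $df$ and $dg$ are independent we are done. Otherwise, in the completion, we can replace $g$ by a non-zero power series in $u_2,\dots,u_n$ of multiplicity $\ell\geq2$. We show that this is impossible.

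Let $v$ be the monomial valuation with $v(u_1)=3/2$ and $v(u_i)=1$ for $i\geq2$. The quantity $A(v)-v(\sigma)/m$ is the same whether we compute it on $X$, with $\sigma$ a section of $L^m$, or on $Y$, with $\sigma$ a function. On $Y$ the log discrepancy is $n+\frac12$.

Choose monomials $h_p$ forming a basis of $\C[u_2,\dots,u_n]$ modulo the initial form of $g$. Then $\sum_pt^{\deg h_p}=(1-t^\ell)/(1-t)^{n-1}$, and the products $u_1^ig^jh_p$ with $i+j\geq m$ span $I^m$ modulo any power of $\m_o$. By (\ref{span}),
$$\Theta(\pi)\leq e^{1/2}\,\ell\int_{a,b\geq0,\ a+b\geq1}e^{-\frac32a-\ell b}\,da\,db=e^{1/2}\int_{a,b\geq0,\ a+b/\ell\geq1}e^{-\frac32a-b}\,da\,db .$$
The last integral decreases with $\ell$. For $\ell=2$ the bound is $\frac83e^{-1}-2e^{-3/2}<0.535$, which is less than $4/e^2$.
\end{proof}

\subsection{Conic fibrations}

Now $\dim Y=n-1$, and the general fiber is a $\P^1$ on which $L$ has degree two. Let $C_i$ be the components of $F$. Through a general point of $C_i$ take a small smooth analytic hypersurface $S_i$ transverse to $C_i$. Over a small analytic neighborhood of $o$ it is a closed Cartier divisor, finite over $Y$ of some degree $a_i\geq1$.

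The general fiber specializes to an effective cycle supported on $F$. Intersecting with the $S_i$, we see that this cycle is $\sum a_iC_i$. Therefore
\begin{equation}\label{two}
\sum_ia_i\,(L\cdot C_i)=2 .
\end{equation}

\begin{lem}
$Y$ is smooth at $o$.
\end{lem}

\begin{proof}
If some $a_i=1$, then $S_i\to Y$ is an isomorphism, because $Y$ is normal. Otherwise there is only one component $C_1$, and $S=S_1$ is a double cover of $Y$. So $Y$ is the quotient of the smooth germ $S$ by an involution.

Suppose that $Y$ is singular. Then the involution is not a reflection, and $S\to Y$ is \'etale outside a subset of codimension at least two. The preimage of this subset in $X$ also has codimension at least two, since all fibers are curves. So the normalized pull-back $X'\to X$ is a double cover which is \'etale in codimension one. By Corollary \ref{cartier} it is \'etale along $F$.

Since $C_1\cong\P^1$, its preimage in $X'$ is disconnected. But this preimage is a fiber of the proper map $X'\to S$, whose general fiber is connected. This contradicts Zariski's connectedness theorem.
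\end{proof}

As $X$ is Cohen-Macaulay, $\pi$ is now flat. So $F$ is a Cohen-Macaulay curve with cycle $\sum a_iC_i$, and $R_m$ is locally free of rank $2m+1$. By (\ref{two}) there are three possibilities.

\subsubsection*{Case 1: $F$ is reduced and irreducible.}

Then $\pi$ is smooth with fiber $\P^1$, and we get the germ (a).

\subsubsection*{Case 2: $[F]=2C_1$.}

At the generic point of $C_1$, the ideal $\m_o\O_X$ has colength two in a regular local ring of dimension $n-1$. So it equals $(t_1^2,t_2,\dots,t_{n-1})$ for a regular system of parameters $t_i$. The monomial valuation $v$ with weights $(\frac12,1,\dots,1)$ has $A(v)=n-\frac32$ and $v(\m_o)\geq1$.

We apply (\ref{span}) to the products of a basis of $R_m$ with the monomials in local coordinates of $Y$. This gives $N_m(\G_v)\leq(2m+1)(1-e^{-1/m})^{1-n}$, and hence
$$\Theta(\pi)\leq2e^{-3/2}<0.447 .$$
So this case does not occur.

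\subsubsection*{Case 3: $[F]=C_1+C_2$.}

Then $F$ is reduced and $\chi(\O_F)=1$, so $L$ embeds it in $\P^2$ as a pair of lines. Lifting sections, we embed $X$ in $Y\times\P^2$ as a flat family of conics. After passing to an \'etale neighborhood of $o$, the equation takes the form
$$x_1x_2=g\,x_0^2,\qquad g\in\m_o .$$
If $g\notin\m_o^2$ this is the germ (c).

Suppose $g\in\m_o^2$, and let $v$ be the order of vanishing along the line $\{x_1=0\}\subset F$. Then $A(v)=n-1$ and $v(\m_o)=1$, and the equation shows that $v(x_1)\geq2$. A basis of $R_m$ over $\O_Y$ consists of the sections $x_0^{m-j}x_2^j$ for $0\leq j\leq m$, and $x_0^{m-j}x_1^j$ for $1\leq j\leq m$. By (\ref{span}),
$$\Theta(\pi)\leq e^{-1}\Big(1+\int_0^1e^{-2t}dt\Big)=\frac{3-e^{-2}}{2e}<0.527,$$
which is again less than $4/e^2$.

\medskip

Together with Proposition \ref{bir}, these three cases prove Theorem \ref{MT3}.

\begin{rmk}\label{sharp}
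Let $Y$ be the ODP of dimension $n-1$. By Lemma \ref{models}, the projection $\P^1\times Y\to Y$ has $\Theta=\frac4e(1-\frac1{n-1})^{n-1}$, which tends to $4/e^2$. So no smaller constant works in all dimensions, either in Theorem \ref{MT3} or for the finiteness statement in Corollary \ref{gensm}.
\end{rmk}

\subsection{Identification of the largest weighted volumes}

We can now put the pieces together. Suppose that $\pi$ is not an isomorphism near $o$, and that $\Theta(\pi)>\Theta_2$. The fiber $F$ is not a point, since otherwise $\pi$ would be finite near $o$ and $\pi_*\O_X=\O_Y$ would make it an isomorphism. By Corollary \ref{gensm}, $F$ is then a curve, and Theorem \ref{MT3} applies. The germ (c) is excluded by (\ref{bccd}). This proves Theorem \ref{MT1}.

Next let $\pi$ be birational. If it is not an isomorphism, Theorem \ref{MT1} and the inequality $\Theta_{FIK}>\Theta_2$ show that $\Theta(\pi)\leq\Theta_{FIK}$, with equality exactly for the germ (b). If it is the identity of a singular germ, Lemma \ref{point} and the ODP gap give $\Theta(\pi)\leq2(1-\frac1n)^n$, with equality exactly for the ODP. The last bound increases with $n$, and
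$$2\left(\tfrac56\right)^6=0.6697\ldots<\Theta_{FIK}=0.6719\ldots<2\left(\tfrac67\right)^7=0.6798\ldots$$
This finishes the proof of Theorem \ref{MT2}.

\section{Further examples: conjectures}\label{further}

By Corollary \ref{gensm} and Theorem \ref{MT3}, only one situation is left open among contractions with $\Theta(\pi)>4/e^2$. In it $F$ is a surface, $K_X$ is Cartier, $X$ has finitely many singular points on $F$, and $\Theta(\pi)\leq\Theta_2$.

The toric formula of Section \ref{prelim} provides some test cases. The blow-up of a smooth subvariety of codimension three has
$$\Theta=\min_{a>0}e^{a-3}\,\frac{1+2a+2a^2}{a^3}\approx0.561 .$$
A $\P^1\times\P^1$-bundle has exactly $4/e^2$, and the flipping contraction of the zero section of $\O_{\P^2}(-1)^{\oplus2}$ has $\Theta\approx0.513$. These values suggest the following, which we have not been able to prove.

\begin{conj}
If $\dim F=2$ and $\Theta(\pi)>4/e^2$, then $Y$ is smooth, and $\pi$ is a $\P^2$-bundle or the blow-up of a smooth subvariety of codimension three.
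\end{conj}

If this holds, then above $4/e^2$ there are just five contractions up to flat factors, all of them smooth and toric. By Remark \ref{sharp}, the number $4/e^2$ would then be the largest accumulation point of the densities of contractions, as the dimension varies.

For flipping contractions Theorem \ref{MT1} gives $\Theta(\pi)\leq\Theta_2$ in every dimension. We do not expect this to be sharp, so we end with a question.

\begin{prob}
Does the contraction of the zero section of $\O_{\P^2}(-1)^{\oplus2}$, times a smooth factor, have the largest weighted volume among all flipping contractions of dimension $n\geq4$?
\end{prob}

\end{document}
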